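\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\len}[1]{\|#1\|}

\title{A Short Proof for Approximating Long Cycles\\ Above Dirac's Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Dirac's theorem, a longest cycle in a $2$-connected $n$-vertex graph of minimum degree $\delta\le n/2$ has length $2\delta+k$ for some $k\ge0$. Fomin, Golovach, Sagunov, and Simonov proved that the offset $k$ can be approximated as well as the length itself. If $f$ is non-decreasing and subadditive, and a cycle of length $f(L)$ can be found in polynomial time in every graph with a cycle of length $L$, then so can a cycle of length $2\delta+\Omega(f(k))$. Their proof rests on the theory of Dirac and Erd\H{o}s--Gallai decompositions, and on a nested version of the latter.

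We give a short proof that uses none of these decompositions. It combines one local improvement lemma with elementary properties of the minimal vertex sets that have two neighbors. It gives a cycle of length at least $2\delta+f(k)/27$ for every $k\ge1$, and it does not need $f$ to be subadditive.
\end{abstract}

\section{Introduction}

When a theorem guarantees a large solution to an optimization problem, an algorithm is better judged by how far it gets beyond the guarantee. This point of view is well established in parameterized complexity~\cite{GM}. Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS23} applied it to the approximation of longest cycles. Here the guarantee is Dirac's theorem~\cite{Dirac}: a $2$-connected graph $G$ of minimum degree $\delta(G)$ has a cycle of length at least $\min\{2\delta(G),|V(G)|\}$. They showed that any approximation algorithm for the longest cycle can be turned into one for the excess over $2\delta(G)$. The purpose of the present paper is to give a short and elementary proof of their theorem.

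\subparagraph{Our results.}
We prove the following form of the main theorem of~\cite{FGSS23}.

\begin{theorem}\label{thm:cycle}
Let $f\colon\mathbb{R}_+\to\mathbb{R}_+$ be non-decreasing, and let $\mathcal A$ be a polynomial-time algorithm that finds a cycle of length at least $f(L)$ in every graph whose longest cycle has length $L$. Then there is a polynomial-time algorithm with the following property. Given a $2$-connected graph $G$ with $\delta(G)\le\frac12|V(G)|$ whose longest cycle has length $2\delta(G)+k$, it finds a cycle of length at least
\[
2\delta(G)+f(k)/27
\]
if $k\ge1$, and a longest cycle if $k=0$.
\end{theorem}

In~\cite{FGSS23} the function $f$ is also assumed to be subadditive, and the explicit bound is $2\delta(G)+f(k)/128-8$. Our main contribution, however, is the proof. The original one imports from~\cite{FGSS22} the Erd\H{o}s--Gallai and Dirac decompositions, the structural lemmas about them, and two parameterized algorithms. It then develops a nested decomposition, and it also calls the disjoint paths algorithm of Robertson and Seymour~\cite{RS}. None of this is used here. Besides textbook facts, such as the theorems of Menger and Dirac, we quote a single result: one can test in polynomial time whether three given vertices lie on a cycle~\cite{LR}.

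\subparagraph{Related work.}
For $\mathcal A$ one can take the algorithm of Gabow and Nie~\cite{GN}, which has $f(L)=2^{\Omega(\sqrt{\log L})}$. Deciding whether there is a cycle of length at least $2\delta(G)+k$ is fixed-parameter tractable in $k$~\cite{FGSS22}. For $k=2$, Ning and Yuan~\cite{NY} obtained an algorithm from a stability theorem.

We know of no earlier proof of the approximation theorem other than the one in~\cite{FGSS23}, and we keep several of its ideas. These are the use of a vertex cover to certify that a cycle is nearly longest, the reduction to $(s,t)$-paths at a separating pair, and running $\mathcal A$ both on $G$ and on glued copies of a graph in which some parts are replaced by marked edges. The device of setting aside the first and last few vertices of a path before rerouting it (Lemma~\ref{lem:reroute}) also comes from there.

Our auxiliary statements have classical ancestors. We prove them all, since we need algorithms and weak bounds suffice. Lemma~\ref{lem:eg} is a theorem of Erd\H{o}s and Gallai~\cite{EG}, proved by a variant of the usual induction (see~\cite{Lovasz}), and Corollary~\ref{cor:bj} is a weak form of a theorem of Bondy and Jackson~\cite{BJ}. Lemma~\ref{lem:enlarge} is a weak constructive form of results on $3$-connected graphs, due to Enomoto~\cite{Enomoto} for paths and to Voss and Jung for cycles (see~\cite{Jung,Voss}). Its proof is an attachment argument in the style of Fan~\cite{Fan}. Much sharper arguments of this kind appear in~\cite{MNZ,HL}, and~\cite{HL} likewise labels attachments by the vertices of a block. The uncrossing in Lemma~\ref{lem:cells} is standard in connectivity theory (cf.~\cite{Mader}), and the independent set in Lemma~\ref{lem:three} is in the spirit of Nash-Williams~\cite{NW}.

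\subparagraph{Paper structure.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} collects the basic tools. Section~\ref{sec:path} deals with $(s,t)$-paths. Theorem~\ref{thm:cycle} is proved in Section~\ref{sec:cycle}, and Section~\ref{sec:concl} lists two questions.

\section{Overview of the proofs}\label{sec:overview}

\subsection{Approximating long cycles}
Write $\delta=\delta(G)$. If $f(k)$ is much larger than $\delta$, then running $\mathcal A$ on $G$ is enough. So we never need an offset larger than a small constant fraction of $\delta$. If $G$ is $3$-connected, local improvements reach the offset $\frac14\min\{k,\delta-9\}$ without any use of $\mathcal A$. Otherwise we fix an arbitrary separating pair $\{s,t\}$. Some $(s,t)$-path has length at least $\delta+k/2$, and every $(s,t)$-path can be closed into a cycle by at least $\delta$ further edges. It remains to approximate the longest $(s,t)$-path above $\delta$.

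\subsection{Approximating long $(s,t)$-paths}
The next theorem reduces this task to the ordinary approximation of a longest path in another graph~$H$.

\begin{theorem}\label{thm:path}
Let $s,t$ be distinct vertices of a $2$-connected graph $G$, and let $\delta\ge5$ be an integer such that all other vertices have degree at least $\delta$. Let $\ell$ be the length of a longest $(s,t)$-path. In polynomial time we can compute an $(s,t)$-path $P$ in $G$ of length $\len P\ge\delta$ and an $(s,t)$-linked graph $H$ (see Definition~\ref{def:pocket}) such that
\begin{enumerate}[label=(\alph*)]
\item $\len P\ge2\delta-4$, or $H$ has an $(s,t)$-path of length at least $\ell-\len P+1$;
\item for every integer $j$ with $1\le j\le\delta/5$, any $(s,t)$-path of length at least $2j$ in $H$ can be turned in polynomial time into an $(s,t)$-path of length at least $\delta+j$ in $G$.
\end{enumerate}
\end{theorem}

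Call a set of vertices other than $s,t$ a \emph{pocket} if it has exactly two neighbors, and call a minimal pocket a \emph{cell}. The graph $H$ is obtained by replacing every cell with an edge. By minimality, a cell behaves like a $3$-connected graph. The same local improvements therefore give a path across it that either visits all its vertices or has length at least $2\delta-4$. This leads to~(a). For~(b), we either reroute the given path through a cell, or find a long detour next to a cell.

The main saving over~\cite{FGSS23} comes from going directly to the cells and measuring degrees in $G$ itself. A single cell then supplies the whole guarantee $\delta$, and every edge outside it counts towards the offset. There is no hierarchy of separators to build, and no loss of degree to account for along it.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected, and we follow the terminology of~\cite{Diestel}. The number of edges of a path or cycle $P$ is denoted by $\len P$. For a vertex set $X$, its \emph{neighbors} are the vertices outside $X$ adjacent to a vertex of $X$, and they form the set $N(X)$. We call $X$ connected if $G[X]$ is, and we identify components with their vertex sets. An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last; it may be a single vertex. On an oriented cycle, $z^-$ and $z^+$ are the predecessor and the successor of $z$. From now on, ``find'' means ``find in polynomial time''.

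We use Menger's theorem in the following form.

\begin{proposition}\label{prop:menger}
Let $A,B\subseteq V(G)$ and $|A|\ge q$. If every connected set that meets $A$ and avoids $B$ has at least $q$ neighbors, then we can find $q$ disjoint $A$--$B$ paths.
\end{proposition}

Indeed, if a set $T$ of fewer than $q$ vertices met all $A$--$B$ paths, then a component of $G-T$ that meets $A$ would violate the hypothesis.

\begin{proposition}[LaPaugh and Rivest~\cite{LR}]\label{prop:lr}
One can decide in polynomial time whether a graph has a cycle through three given vertices.
\end{proposition}

Such a cycle can then be found by deleting edges for as long as the answer stays positive.

\begin{definition}\label{def:pocket}
Let $s,t$ be distinct vertices of $G$. We say that $G$ is \emph{$(s,t)$-linked} if $|N(X)|\ge2$ for every nonempty $X\subseteq V(G)\setminus\{s,t\}$. In that case, such a set $X$ is a \emph{pocket} if $|N(X)|=2$, and an inclusion-minimal pocket is a \emph{cell}. A \emph{crossing} of a pocket $X$ is a path between the two vertices of $N(X)$ whose interior is nonempty and lies in $X$.
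\end{definition}

A $2$-connected graph is $(s,t)$-linked for all $s\ne t$. In an $(s,t)$-linked graph, $V(G)\setminus\{s,t\}$ is a pocket unless it is empty, and every component of a pocket is a pocket. In particular, cells are connected. Every connected pocket is a component of $G-\{u,v\}$ for some $u,v$, so we can find all connected pockets, and hence all cells.

\begin{lemma}\label{lem:basic}
Let $G$ be $(s,t)$-linked, and let $X$ be a pocket.
\begin{enumerate}[label=(\roman*)]
\item An $(s,t)$-path that meets $X$ contains a crossing of $X$ and has no other vertices in $X$.
\item Given a crossing of $X$, we can find an $(s,t)$-path containing it.
\item Given a cycle $K$, we can find an $(s,t)$-path of length at least $\len K/2$.
\item Every edge lies on an $(s,t)$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), each maximal subpath inside $X$ is preceded by one vertex of $N(X)$ and followed by the other, so there is only one such subpath.

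By Proposition~\ref{prop:menger}, we can find two disjoint paths from $s$ and $t$ to any set $A$ with $|A|\ge2$. For (ii), take $A=N(X)$. The two paths start outside $X$ and stop on reaching $N(X)$, so they avoid $X$. For (iii), take $A=V(K)$ and join the two paths by the longer arc of $K$. For (iv), let $A$ consist of the ends of the edge.
\end{proof}

\begin{lemma}\label{lem:eg}
Let $X$ be a pocket of an $(s,t)$-linked graph $G$. If all vertices of $X$ have degree at least $d$, then we can find a crossing of $X$ of length at least $d$.
\end{lemma}

\begin{proof}
We use induction on $d$. By Lemma~\ref{lem:basic}(ii) and (i), a crossing of a cell contained in $X$ extends to a crossing of $X$. So assume that $X$ is a cell, and let $N(X)=\{u,v\}$. If $d\le2$, any crossing will do. Otherwise $|X|\ge2$. Let $u'\in X$ be adjacent to $u$, and put $G'=G[X\cup\{v\}]$. Every nonempty subset of $X\setminus\{u'\}$ has at least three neighbors in $G$, and so at least two in $G'$. Thus $G'$ is $(u',v)$-linked, and the vertices of its pocket $X\setminus\{u'\}$ have degree at least $d-1$ in $G'$. By induction we find a $(u',v)$-path of length at least $d-1$ in $G'$, and we add the edge $uu'$.
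\end{proof}

\begin{corollary}\label{cor:bj}
Let $B$ be a $2$-connected graph in which all vertices, except possibly one vertex $w$, have degree at least $d$. Between any two distinct vertices $s,t$ we can find a path of length at least $d-1$.
\end{corollary}

\begin{proof}
We may assume that $d\ge3$, so $|V(B)|\ge4$. If some pocket avoids $w$, apply Lemma~\ref{lem:eg} to it and extend the crossing. Otherwise, every nonempty subset of $X=V(B)\setminus\{s,t,w\}$ has at least three neighbors. Then $w\notin\{s,t\}$, the graph $B-w$ is $(s,t)$-linked, and we apply Lemma~\ref{lem:eg} to its pocket $X$.
\end{proof}

\section{Approximating $(s,t)$-path}\label{sec:path}

\subsection{Enlarging paths and cycles}

Part (a) of the following lemma is used for cells, and part (b) for $3$-connected graphs.

\begin{lemma}\label{lem:enlarge}
Let $C$ be a path or a cycle in a graph $G$, and let $D$ be a component of $G-V(C)$. Suppose that every vertex of $D$ has degree at least $\delta$ in $G$, and that every nonempty subset of $D$ has at least three neighbors.
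\begin{enumerate}[label=(\alph*)]
\item If $C$ is a path and $\len C<2\delta-4$, then we can find a longer path with the same ends in $G[V(C)\cup D]$.
\item If $C$ is a cycle, $|D|\ge2$, and $\len C<\frac94(\delta-1)$, then we can find a longer cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{ear} is a path between two vertices of $C$ whose interior is nonempty and lies in $D$. We construct polynomially many ears. If one of them is longer than a subpath of $C$ with the same ends, we substitute it and are done. We assume that this never happens, and show that $C$ is too long.

Let $m=|N(D)|\ge3$. A \emph{gap} is a subpath of $C$ between two consecutive vertices of $N(D)$. There are $m-1$ gaps if $C$ is a path, and $m$ if it is a cycle. The ends of each gap are joined by an ear, so each gap has length at least $2$. If $|D|=1$, then $m\ge\delta$ and $\len C\ge2\delta-2$, which contradicts the hypothesis of~(a). So $|D|\ge2$ in both parts.

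Order the vertices of $D$ by decreasing number of neighbors on $C$, and let $x,y$ be the first two. Let $d\le m$ be the number of neighbors of $y$ on $C$, and put $p=\delta-d-1$. We claim that
\begin{equation}\label{eq:gaps}
\len C\ge 2(m-1)+2p\ \text{ if $C$ is a path,}\qquad \len C\ge2m+3p\ \text{ if $C$ is a cycle.}
\end{equation}
This is clear if $p\le0$. Otherwise, every vertex of $D\setminus\{x\}$ has degree at least $p+1\ge2$ in $G[D]$. Let $B=G[D]$ if this graph has no cut-vertex. If it has one, it has at least two leaf-blocks, and we let $B$ be a leaf-block that does not contain $x$, except possibly as its cut-vertex. In both cases, all vertices of $B$ but at most one have degree at least $p+1$ in $B$. So $B$ is $2$-connected, and Corollary~\ref{cor:bj} joins any two of its vertices by a path of length at least $p$ in $B$.

Proposition~\ref{prop:menger} gives three disjoint $V(B)$--$V(C)$ paths. For every $a\in N(D)$ choose a $V(B)$--$V(C)$ path ending in $a$, so that these three are among the chosen ones. The first vertex of this path is the \emph{label} of $a$. Chosen paths with different labels are disjoint, because $B$ is a block of $G[D]$. So a gap whose ends have different labels has an ear of length at least $p+2$, and is itself at least that long. At least three labels occur. Hence there are at least two such gaps on a path and at least three on a cycle, which proves~\eqref{eq:gaps}.

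For a path, \eqref{eq:gaps} and $m\ge d$ give $\len C\ge2\delta-4$, a contradiction. For a cycle, they give $\len C\ge3\delta-3-d$. Orient $C$, and let $N_x$ and $N_y$ be the sets of neighbors of $x$ and $y$ on $C$. Since no gap has length $1$, the set $N_y^+$ is disjoint from $N_x$ and from $N_y^{++}$. The sets $N_y^{++}$ and $N_x$ are disjoint too, since otherwise an ear through $y$ and $x$ would replace a subpath of length $2$. Thus $\len C\ge3d$. Altogether $4\len C\ge3(3\delta-3-d)+3d=9(\delta-1)$, a contradiction.
\end{proof}

\subsection{Cells}

For the rest of this section, $G$, $s$, $t$, and $\delta$ are as in Theorem~\ref{thm:path}.

\begin{lemma}\label{lem:cells}
Distinct cells are disjoint, and no edge joins them. For every cell $Y$ we can find a crossing $P_Y$ with
\[
\len{P_Y}\ge\min\{|Y|+1,\,2\delta-4\}\ge\delta.
\]
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be cells. By the submodularity of neighborhood size,
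\[
|N(X\cap Y)|\le|N(X)|+|N(Y)|-|N(X\cup Y)|\le2.
\]
So if $X\cap Y$ is nonempty, it is a pocket, and $X=Y$. Now let $X$ and $Y$ be disjoint, and suppose that $x\in X$ is adjacent to $y\in Y$. Write $N(X)=\{y,a\}$ and $N(Y)=\{x,b\}$. Then $N(X\cup Y)\subseteq\{a,b\}$, which forces $a,b\notin X\cup Y$. Thus $x$ is the only vertex of $X$ adjacent to $y$, and $N(X\setminus\{x\})\subseteq\{x,a\}$. The set $X\setminus\{x\}$ is nonempty because $x$ has degree greater than $2$. This contradicts the minimality of $X$.

Start with any crossing $C$ of $Y$. If it misses a vertex of $Y$, then the component of $G-V(C)$ containing this vertex is a proper subset of $Y$. All its nonempty subsets therefore have at least three neighbors. So Lemma~\ref{lem:enlarge}(a) enlarges $C$ until it covers $Y$ or has length at least $2\delta-4$. Finally, $|Y|+1\ge\delta$, because a vertex of $Y$ has at most $|Y|+1$ neighbors.
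\end{proof}

\begin{lemma}\label{lem:reroute}
Let $j$ be an integer with $1\le j\le\delta/5$. Given an $(s,t)$-path $Q$ of length at least $2j$ that meets no cell, we can find an $(s,t)$-path of length at least $\delta+j$.
\end{lemma}

\begin{proof}
Let $S$ consist of the first $j$ and the last $j$ vertices of $Q$. The set $M=V(Q)\setminus S$ is nonempty and connected. Let $D$ be the component of $G-S$ containing $M$.

\medskip\noindent\textbf{Case 1.} \emph{$D$ meets a cell $Y$.}
Then $Y\subseteq D$, since $Y$ is connected and avoids $S$. Extend $P_Y$ to an $(s,t)$-path, and follow this path from $Y$ in both directions until it first meets $Q$. We get a path $E$ that contains $P_Y$ and meets $Q$ exactly in its two ends.

We may assume that an end of $E$ lies in $M$. Indeed, if both ends are in $S$, take an $M$--$V(E)$ path $T$ in $G[D]$. It ends in an internal vertex $z$ of $E$, and $z\notin Y$ because $N(Y)\subseteq V(E)$. So one of the two parts into which $z$ divides $E$ contains $P_Y$, and we replace the other part by $T$.

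Now substitute $E$ for the subpath of $Q$ between its ends. The resulting $(s,t)$-path contains $P_Y$. It also contains a subpath of $Q$ from $M$ to $s$ or $t$, which has at least $j$ edges.

\medskip\noindent\textbf{Case 2.} \emph{$D$ meets no cell.}
Let $Z$ be inclusion-minimal among the pockets that meet $D$. It is connected, so we can find it. Take a cell $Y\subseteq Z$ and extend $P_Y$ to an $(s,t)$-path $R$. By Lemma~\ref{lem:basic}(i), $N(Z)\subseteq V(R)$. We may assume that $\len R<\delta+j$. Then $R-Y$ consists of two paths with at most $j+1$ vertices in total, and these include $s,t\in S$. Hence the set $W=S\cup V(R-Y)$ has at most $3j$ vertices.

Put $U=(D\cap Z)\setminus W$. It avoids $R$, since $D$ avoids $Y$. We have $N(D\cap Z)\subseteq S\cup N(Z)\subseteq W$, so every vertex of $D\cap Z$ has at least $\delta-3j\ge2j$ neighbors in $U$. Thus $G[U]$ is nonempty and has minimum degree at least $2j$. Take a maximal path in $G[U]$, and join one of its ends to its farthest neighbor on the path. This gives a cycle $K$ in $G[U]$ with $\len K>2j$.

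Let $X$ be a connected set that meets $K$ and avoids $R$. It meets $Z$ and avoids $N(Z)$, so $X\subseteq Z$. Also $X\ne Z$, because $R$ meets $Z$. As $X$ meets $D$, the choice of $Z$ implies $|N(X)|\ge3$. So Proposition~\ref{prop:menger} gives three disjoint $V(K)$--$V(R)$ paths. None of them ends in $Y$, because $N(Y)\subseteq V(R)$. Hence two of them end on the same one of the two paths of $R-Y$. Join these two by the longer arc of $K$, and substitute the result for the subpath of $R$ between their ends. The new $(s,t)$-path contains $P_Y$ and at least $j$ edges of $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}

Obtain $H$ from $G$ by deleting every cell $Y$ and joining the two vertices of $N(Y)$ by a \emph{marked} edge. If this edge is already present, we just mark it. By Lemma~\ref{lem:cells}, no vertex of $N(Y)$ is deleted. By Lemma~\ref{lem:basic}(i), every $(s,t)$-path of $G$ \emph{projects} to an $(s,t)$-path of $H$, by replacing each crossing of a cell with the marked edge. Conversely, every $(s,t)$-path of $H$ \emph{lifts} to an $(s,t)$-path of $G$, by replacing each marked edge with $P_Y$ for a cell $Y$ that produced it.

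Every vertex of $H$ lies on an $(s,t)$-path of $G$ by Lemma~\ref{lem:basic}(iv), and so also on its projection. A set that avoids $s,t$ and meets an $(s,t)$-path has two neighbors on this path. Therefore $H$ is $(s,t)$-linked.

To prove (a), we first look for an $(s,t)$-path of $G$ that meets two cells. To this end, add a new vertex adjacent only to $s$ and $t$, and apply Proposition~\ref{prop:lr} to this vertex and each pair of vertices from different cells. If there is such a path, its projection has two marked edges. We let $P$ be the lift of this projection, so that $\len P\ge2\delta$.

If there is no such path, let $P$ be an $(s,t)$-path extending the longest of the crossings $P_Y$. Then $\len P\ge\delta$. Suppose that $\len P<2\delta-4$. By Lemma~\ref{lem:cells}, $|Y|+1\le\len P$ for every cell $Y$, so no crossing of a cell is longer than $P$. A longest $(s,t)$-path of $G$ meets at most one cell, and hence its projection has length at least $\ell-\len P+1$.

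To prove (b), let $Q$ be the given path in $H$. If it has a marked edge, its lift has length at least $\delta+2j-1\ge\delta+j$. Otherwise $Q$ is a path of $G$ that meets no cell, and Lemma~\ref{lem:reroute} applies.\qed

\section{Approximation for cycles}\label{sec:cycle}

\subsection{Graphs without a separating pair}

\begin{lemma}\label{lem:three}
Let $G$ be a $3$-connected graph of minimum degree $\delta$ whose longest cycle has length $2\delta+k$, where $k\ge0$. We can find a cycle of length at least $2\delta+\frac14\min\{k,\delta-9\}$.
\end{lemma}

\begin{proof}
We start with any cycle $C$ and enlarge it repeatedly. We are done if $C$ is Hamiltonian, or if $\len C\ge\frac94(\delta-1)=2\delta+\frac14(\delta-9)$. Otherwise, orient $C$ and fix a vertex $x$ outside it. Let $I$ be the set of vertices $z$ of $C$ such that both $z^-$ and $z^+$ are adjacent to $x$. Apply the first applicable rule below.
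\begin{enumerate}
\item If $G-V(C)$ has an edge, apply Lemma~\ref{lem:enlarge}(b) to the component containing it. This is allowed because, in a $3$-connected graph, every nonempty set disjoint from a cycle has at least three neighbors.
\item If $x$ is adjacent to two consecutive vertices of $C$, insert it between them.
\item If some $z\in I$ has a neighbor $y$ outside $C$, then $y\ne x$ since Rule~2 does not apply. Replace $z$ by $x$ in $C$. The new cycle has the same length and misses both $z$ and $y$, so Rule~1 enlarges it.
\item If $z,w\in I$ are adjacent, then they are not consecutive on $C$ since Rule~2 does not apply. Replace the edges $z^-z$ and $w^-w$ by the edge $zw$ and the path $z^-xw^-$.
\end{enumerate}
Each rule gives a longer cycle. Suppose that none applies. Then all neighbors of $x$ lie on $C$. They divide $C$ into at least $\delta$ arcs, of which $|I|$ have length $2$ and the others are longer. Hence $\len C\ge3\delta-|I|$. Moreover, $V(C)\setminus I$ is a vertex cover of $G$, by Rules~1, 3, and~4. A vertex cover contains at least half of the vertices of every cycle, so
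\[
2\delta+k\le2(\len C-|I|)\le4\len C-6\delta.
\]
This gives $\len C\ge2\delta+k/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}

We may assume that $\mathcal A$ returns a cycle of length at least $\max\{f(L),\min\{L,19\}\}$ in a graph with longest cycle length $L$. For this it is enough to try, in addition, to close every path on at most $19$ vertices into a cycle.

Write $\delta=\delta(G)$, and recall that $k\ge0$ by Dirac's theorem. Our algorithm runs $\mathcal A$ on $G$, constructs further cycles as described below, and outputs the longest cycle it has seen. Let $2\delta+g$ be the length of the output. We show that $g\ge0$, and that for $k\ge1$,
\begin{equation}\label{eq:goal}
\delta\le13g\qquad\text{or}\qquad k\le4g\qquad\text{or}\qquad f(k)\le12g.
\end{equation}
Each alternative implies $f(k)\le27g$, as required. For the first, the run of $\mathcal A$ on $G$ gives $f(k)\le f(2\delta+k)\le2\delta+g$. For the second, $f(k)\le f(3k)\le3k$, where the last inequality is the guarantee of $\mathcal A$ on a cycle with $3k$ vertices.

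\medskip\noindent\textbf{Case 1.} \emph{$\delta\le9$.}
The run of $\mathcal A$ on $G$ gives $g\ge\min\{k,1\}$. If $k\ge1$, then $\delta\le9g$.

\medskip\noindent\textbf{Case 2.} \emph{$\delta\ge10$ and $G$ is $3$-connected.}
Lemma~\ref{lem:three} gives $g\ge\frac14\min\{k,\delta-9\}\ge0$. If $k\ge1$, then $g\ge1$, and either $k\le4g$ or $\delta\le4g+9\le13g$.

\medskip\noindent\textbf{Case 3.} \emph{$\delta\ge10$ and $G-\{s,t\}$ is disconnected for some vertices $s,t$.}
Every $(s,t)$-path avoids some component of $G-\{s,t\}$, and this component is a pocket with neighbors $s$ and $t$. By Lemma~\ref{lem:eg}, we can thus close any $(s,t)$-path into a cycle using at least $\delta$ further edges.

Compute $P$ and $H$ by Theorem~\ref{thm:path}, and close $P$ into a cycle. This shows that $g\ge\len P-\delta\ge0$. Next, arrange four copies of $H$ in a ring, identifying the vertex $t$ of each copy with the vertex $s$ of the next, and run $\mathcal A$ on the ring. The cycle $K$ it returns either consists of one $(s,t)$-path from each copy, or lies within one copy. In the first case take the longest of the four paths, and in the second use Lemma~\ref{lem:basic}(iii). Either way we obtain an $(s,t)$-path in $H$ of some length $r\ge\len K/4$. Put
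\[
j=\min\{\lfloor r/2\rfloor,\lfloor\delta/5\rfloor\}.
\]
If $j\ge1$, apply Theorem~\ref{thm:path}(b) and close the resulting path into a cycle. Thus $g\ge j$.

It remains to check~\eqref{eq:goal}, and we may assume that $k>4g$. If $\len P\ge2\delta-4$, then $g\ge\delta-4\ge\delta/2$ and we are done. Otherwise, note that $\ell\ge\delta+k/2$ by Lemma~\ref{lem:basic}(iii). So by Theorem~\ref{thm:path}(a), $H$ has an $(s,t)$-path of length at least
\[
(\delta+k/2)-(\delta+g)+1>k/4+1.
\]
Its four copies form a cycle of length greater than $k+4$ in the ring. Therefore $\len K\ge\max\{f(k),5\}$, and so $r\ge2$ and $j\ge1$. If $j=\lfloor r/2\rfloor$, then $f(k)\le4r\le12j\le12g$. If $j=\lfloor\delta/5\rfloor$, then $\delta\le5j+4\le9g$. This proves~\eqref{eq:goal} and the theorem.\qed

\section{Conclusion}\label{sec:concl}

The approximation theorem of Fomin, Golovach, Sagunov, and Simonov follows from local improvement, one compression step, and two calls to the given algorithm. We have not tried to optimize the constant $27$ or the running time.

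Two questions remain. Proposition~\ref{prop:lr} is used once, to look for a path through two cells, at the point where~\cite{FGSS23} uses the Robertson--Seymour algorithm. Can the degree condition replace it by a short argument based on Menger's theorem? And can cells also shorten the exact parameterized algorithm of~\cite{FGSS22}? Our argument does not give this directly, since it loses a constant factor of the offset in several places.

\begin{thebibliography}{99}

\bibitem{BJ}
J.~A. Bondy and B.~Jackson.
\newblock Long paths between specified vertices of a block.
\newblock {\em Ann. Discrete Math.}, 27:195--200, 1985.

\bibitem{Diestel}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 5th edition, 2017.

\bibitem{Dirac}
G.~A. Dirac.
\newblock Some theorems on abstract graphs.
\newblock {\em Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{Enomoto}
H.~Enomoto.
\newblock Long paths and large cycles in finite graphs.
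\newblock {\em J. Graph Theory}, 8:287--301, 1984.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai.
\newblock On maximal paths and circuits of graphs.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{Fan}
G.~Fan.
\newblock Long cycles and the codiameter of a graph, I.
\newblock {\em J. Combin. Theory Ser. B}, 49:151--180, 1990.

\bibitem{FGSS22}
F.~V. Fomin, P.~A. Golovach, D.~Sagunov, and K.~Simonov.
\newblock Algorithmic extensions of Dirac's theorem.
\newblock In {\em Proc. SODA 2022}, pages 406--416. Full version: arXiv:2011.03619.

\bibitem{FGSS23}
F.~V. Fomin, P.~A. Golovach, D.~Sagunov, and K.~Simonov.
\newblock Approximating long cycle above Dirac's guarantee.
\newblock arXiv:2305.02011, 2023.

\bibitem{GN}
H.~N. Gabow and S.~Nie.
\newblock Finding long paths, cycles and circuits.
\newblock In {\em Proc. ISAAC 2008}, LNCS 5369, pages 752--763.

\bibitem{GM}
G.~Gutin and M.~Mnich.
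\newblock A survey on graph problems parameterized above and below guaranteed values.
\newblock arXiv:2207.12278, 2022.

\bibitem{HL}
J.~Hu and Z.~Liu.
\newblock Longest cycles and equality in the local Jung bound.
\newblock arXiv:2612.41053.

\bibitem{Jung}
H.~A. Jung.
\newblock Longest circuits in 3-connected graphs.
\newblock In {\em Finite and Infinite Sets (Eger, 1981)}, pages 403--438. North-Holland, 1984.

\bibitem{LR}
A.~S. LaPaugh and R.~L. Rivest.
\newblock The subgraph homeomorphism problem.
\newblock {\em J. Comput. System Sci.}, 20:133--149, 1980.

\bibitem{Lovasz}
L.~Lov\'asz.
\newblock {\em Combinatorial Problems and Exercises}.
\newblock North-Holland, 1979.

\bibitem{MNZ}
J.~Ma, B.~Ning, and Z.~Zhao.
\newblock Longest cycles and Dirac-type results in highly connected graphs.
\newblock arXiv:2606.03696, 2026.

\bibitem{Mader}
W.~Mader.
\newblock Eine Eigenschaft der Atome endlicher Graphen.
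\newblock {\em Arch. Math.}, 22:333--336, 1971.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
\newblock Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency.
\newblock In {\em Studies in Pure Mathematics}, pages 157--183. Academic Press, 1971.

\bibitem{NY}
B.~Ning and L.-T. Yuan.
\newblock Stability in Bondy's theorem on paths and cycles.
\newblock arXiv:2207.13650, 2022.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. XIII. The disjoint paths problem.
\newblock {\em J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{Voss}
H.-J. Voss.
\newblock {\em Cycles and Bridges in Graphs}.
\newblock Kluwer, 1991.

\end{thebibliography}
\end{document}
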